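\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\U}{{\mathcal U}}
\DeclareMathOperator{\re}{Re}

\title[The univalent Bloch-Landau constant]{The univalent Bloch-Landau
constant, two square roots and four polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Univalent Bloch-Landau constant; Slit mappings; Inradius}

\begin{document}

\begin{abstract}
An elementary proof is given of the upper bound $0.6563937$ of Carroll and
Ortega-Cerd\`a for the univalent Bloch-Landau constant, with the slightly
better value $0.65635$. Two square-root maps take the place of Fedorov's
solution of the P\'olya-Chebotarev problem, and the inradius is controlled by
cutting a triangle into four polygons. All the arithmetic is displayed and can
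be checked by hand.
\end{abstract}

\maketitle

\section{The univalent Bloch-Landau constant and its upper bounds}

Let $\D$ be the open unit disk. The {\sl inradius\/} $R_D$ of a plane domain
$D$ is the least upper bound of the radii of the disks that lie in $D$, and the
univalent Bloch-Landau constant is
\[
\U=\inf\left\{\frac{R_{f(\D)}}{|f'(0)|}\colon f\mbox{ is univalent in }\D\right\}.
\]
Its study goes back to Landau \cite{Landau}, who showed in 1929 that
$\U>0.566$. Each univalent function gives an estimate in the other direction,
and successively better examples were found by Robinson \cite{Rob}
($\U<0.658$), Goodman \cite{Good} ($\U<0.65647$), Beller and Hummel \cite{BH}
($\U<0.6564155$), and Carroll and Ortega-Cerd\`a \cite{CO}
($\U\le0.6563937$). Ortega-Cerd\`a and Pridhnani \cite{OP} then arrived
numerically at the value $0.656319\ldots$. Recently Wikstr\"om \cite{Wik} has
given a computer-assisted proof that $0.619\le\U<0.6562681$; he also reports a
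computer-assisted upper bound $0.65628589$ claimed by van Staden.

Our purpose is to give a short proof of Theorem~1 of \cite{CO}, which is the
following statement with $0.6563937$ in place of $0.65635$.

\begin{theorem}\label{t1}
Some conformal map $f$ of $\D$ onto a simply connected domain $D_0$ of inradius
$1$ satisfies
\[
\U\le\frac1{|f'(0)|}<0.65635.
\]
\end{theorem}

This bound is weaker than Wikstr\"om's, and its interest lies in how little is
needed to prove it. The argument in \cite{CO} rests on Fedorov's determination
\cite{Fed} of the continuum of least capacity through four symmetric points,
followed by a numerical evaluation of elliptic integrals and theta functions.
In \cite{OP} a six-point problem of the same kind is solved numerically, and in
\cite{Wik} both the capacity and the inradius are certified by interval
arithmetic. Here there is no extremal problem, special function or machine
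computation. The map $f$ is written down in radicals, so that even the Riemann
mapping theorem is not used.

The slits in \cite{CO} are harmonically symmetric, meaning that the two sides
of any subarc have equal harmonic measure at the origin. Theorem~1 of
\cite{CO} does not assert this property, and the simplification comes from no
longer asking for it. The separate results of \cite{CO} on conformal glueing
play no part in the bound and are not considered here.

In Section~\ref{sec2} we recall the earlier domains and specify the set that
our map is to omit. Section~\ref{sec3} contains the construction of the map,
the estimate of the inradius and the proof of Theorem~\ref{t1}.

\section{The earlier domains and the omitted set}\label{sec2}

Goodman's construction begins by deleting from the plane the six halflines on
which $z^3\ge1$ or $z^3\le-8$. Carroll and Ortega-Cerd\`a truncate this domain
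by a circle and add one slit in each of the six sectors. They observe that only
the tip of the new slit matters for the inradius. By cubing and applying a map
of Joukowski type, they turn the circle and the halflines into a single real
interval, to which the images of the tips have to be joined. We keep all of
this. From Ortega-Cerd\`a and Pridhnani we take the idea of using two tips in
each sector.

Both papers join the tips to the interval by the best possible curves, and that
is the difficult step. Our observation is that the second tip gains enough to
make this step unnecessary: the tips may be joined one after the other by
vertical segments, and their positions may be round numbers. The composition of
elementary slit maps is itself a familiar device. It underlies the zipper
algorithm of K\"uhnau and Marshall (see \cite{MR}, and \cite{Ken} for a version
with vertical slits).

We choose the tips
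\[
w_1=3+2.5i,\qquad w_2=2.68+i,
\]
and put
\begin{align*}
E&=\{|z|\ge100\}\cup(-\infty,-8]\cup[1,\infty)\cup
 \{w_1^3,\ \bar w_1^3,\ w_2^3,\ \bar w_2^3\},\\
X&=\{z\colon z^3\in E\}.
\end{align*}
Two things have to be shown: that a univalent function with a large derivative
at $0$ omits $X$, and that every point of the plane is within distance $1$
of~$X$.

\section{An elementary upper bound for the univalent Bloch-Landau
constant}\label{sec3}

\subsection{Flattening a cross}
Complements are taken in the Riemann sphere. For a non-real number $v=x+iy$ we
define, using the principal square root,
\[
s_v(z)=(z-x)\sqrt{1+\frac{y^2}{(z-x)^2}},
\quad\mbox{so that}\quad s_v(z)^2=(z-v)(z-\bar v).
\]
This is a conformal map of the complement of the vertical segment $[v,\bar v]$
onto the complement of $[-|y|,|y|]$, with inverse
$\zeta\mapsto x+\zeta\sqrt{1-y^2/\zeta^2}$. It commutes with conjugation, and
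$s_v(z)\sim z$ at infinity. It takes purely imaginary values only on the line
$\re z=x$, so its real part is positive to the right of that line. A real
number $t$ is sent to $|v-t|$ if $t>x$ and to $-|v-t|$ if $t<x$. Hence, if
$a<\re v<b$, then $s_v$ restricts to a conformal bijection
\begin{equation}\label{cross}
s_v\colon\ \widehat\C\setminus\big([a,b]\cup[v,\bar v]\big)\longrightarrow
\widehat\C\setminus\big[-|v-a|,\,|v-b|\,\big].
\end{equation}

\subsection{A conformal mapping that omits $E$}
The Joukowski map
\[
J(z)=\frac{100}{z}+\frac{z}{100}
\]
takes the disk $|z|<100$ conformally onto the complement of $[-2,2]$. It sends
$(-100,-8]$ to $[-12.58,-2)$ and $[1,100)$ to $(2,100.01]$. Two applications of
\eqref{cross} will account for the four remaining points of $E$.

\begin{proposition}\label{p1}
There is a univalent function $g$ in $\D$ that omits $E$ and has $g(0)=0$ and
$g'(0)>400/113.1$.
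\end{proposition}

\begin{proof}
We set
\[
v_1=J(w_1^3),\qquad u=J(w_2^3),\qquad v_2=s_{v_1}(u),
\]
and begin by locating these points. Substituting the exact values
\begin{align*}
w_1^3&=-29.25+51.875i, & |w_1^3|^2&=15.25^3,\\
w_2^3&=11.208832+20.5472i, & |w_2^3|^2&=8.1824^3
\end{align*}
in $J(z)=100\bar z/|z|^2+z/100$ gives
\begin{equation}\label{approx}
v_1\approx-1.1172-0.9439i,\qquad u\approx2.1581-3.5452i,
\end{equation}
each with an error of modulus less than $10^{-4}$. In particular
$\re u>\re v_1$, so $v_2$ is defined and $\re v_2>0$. Now compare
$v_2^2=(u-v_1)(u-\bar v_1)$ with
\[
(3.2753-2.6013i)(3.2753-4.4891i)=-0.94990574-23.22318712i.
\]
These factors have moduli less than $4.2$ and $5.6$, and each is in error by
less than $0.0002$, so the product is within $0.002$ of $v_2^2$. It is also
within $0.001$ of $q^2$, where
\[
q=3.3387-3.478i,\qquad q^2=-0.94956631-23.2239972i.
\]
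Thus $|v_2^2-q^2|<0.003$. Since $v_2^2$ has negative imaginary part and
$\re v_2>0$, the point $v_2$ lies in the fourth quadrant, as does $q$.
Therefore $|v_2+q|^2\ge|v_2|^2+|q|^2>36$, and
\begin{equation}\label{v2}
|v_2-q|<0.0005.
\end{equation}

We now construct $g$. Let
\[
\alpha=|v_1+12.58|,\qquad\beta=|v_1-100.01|,\qquad
\ell=|v_2+\alpha|+|v_2-\beta|.
\]
By \eqref{approx} and \eqref{v2} we have $-12.58<\re v_1<100.01$ and
$-\alpha<\re v_2<\beta$, so \eqref{cross} applies to both of the crosses
\[
K_1=[-12.58,100.01]\cup[v_1,\bar v_1],\qquad
K_2=[-\alpha,\beta]\cup[v_2,\bar v_2].
\]
It shows that $s_{v_1}$ maps the complement of $K_1$ onto that of
$[-\alpha,\beta]$, and that $s_{v_2}$ maps the complement of $K_2$ onto that of
a real interval of length $\ell$. If $m$ is the midpoint of this interval, then
\[
h(z)=m+\frac{\ell}{4}\Big(z+\frac1z\Big)
\]
maps $\D$ conformally onto its complement. Hence $s_{v_2}^{-1}\circ h$ omits
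$[-\alpha,\beta]$, $v_2$ and $\bar v_2$. It may therefore be followed by
$s_{v_1}^{-1}$, and the result omits $K_1$, $u$ and $\bar u$. As $K_1$ contains
$[-2,2]$, the function
\[
g=J^{-1}\circ s_{v_1}^{-1}\circ s_{v_2}^{-1}\circ h
\]
is a well-defined univalent map of $\D$ into the disk $|z|<100$. It omits $E$,
because $J$ carries the part of $E$ in this disk into $K_1\cup\{u,\bar u\}$.
As $z\to0$ we have $J(g(z))\sim\ell/(4z)$, whence $g(0)=0$ and
$g'(0)=400/\ell$.

It remains to estimate $\ell$. By \eqref{approx},
\begin{align*}
\alpha^2&<11.463^2+0.944^2<132.292<11.502^2,\\
\beta^2&<101.1273^2+0.944^2<10227.63<101.132^2.
\end{align*}
Moving $-\alpha$ to the left and $\beta$ to the right increases their distances
from $v_2$, so \eqref{v2} gives $\ell<|q+11.502|+|q-101.132|+0.001$. Finally,
\begin{align*}
|q+11.502|^2&=14.8407^2+3.478^2<232.343<15.243^2,\\
|q-101.132|^2&=97.7933^2+3.478^2<9575.63<97.856^2,
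\end{align*}
and so $\ell<15.243+97.856+0.001=113.1$.
\end{proof}

\subsection{The inradius}
The points at distance at most $1$ from a convex set form a convex set. So a
polygon lies within distance $1$ of a point, or of a halfline, as soon as its
vertices do.

\begin{proposition}\label{p2}
Every point of the plane is at distance at most $1$ from $X$.
\end{proposition}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.9,font=\small]
\coordinate (O) at (0,0);
\coordinate (P1) at (0.5,0.866);
\coordinate (P2) at (1,1);
\coordinate (P3) at (1.68,1);
\coordinate (P4) at (2.25,1.9);
\coordinate (Q0) at (4.3133,0);
\coordinate (Q1) at (3.68,1);
\coordinate (Q2) at (3.11,1.9);
\coordinate (Q3) at (2.54,2.8);
\coordinate (Q4) at (2.057,3.563);
\draw (O)--(Q0)--(Q4)--cycle;
\draw (P1)--(P2)--(P3)--(P4)--(Q3);
\draw (P3)--(Q1) (P4)--(Q2);
\draw[line width=1.6pt] (1,0)--(4.642,0) arc (0:60:4.642)--(1,1.732);
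\foreach \p in {O,P1,P2,P3,P4,Q0,Q1,Q2,Q3,Q4}
  \draw[fill=white] (\p) circle (0.025);
\fill (3,2.5) circle (0.04) node[right] {$w_1$};
\fill (2.68,1) circle (0.04) node[below] {$w_2$};
\node[below] at (O) {$0$};
\node[left] at (P1) {$P_1$};
\node[below] at (P2) {$P_2$};
\node[below] at (P3) {$P_3$};
\node[left] at (P4) {$P_4$};
\node[below] at (Q0) {$Q_0$};
\node[right] at (Q1) {$Q_1$};
\node[right] at (Q2) {$Q_2$};
\node[above right] at (Q3) {$Q_3$};
\node[left] at (Q4) {$Q_4$};
\node[below] at (2.5,0) {$L_1$};
\node[left] at (1.45,2.6) {$L_2$};
\node at (2.2,0.4) {I};
\node at (1.9,2.4) {II};
\node at (2.68,1.48) {III};
\node at (2.62,2.18) {IV};
\end{tikzpicture}
\caption{The four polygons. The heavy lines and the two solid dots belong
to $X$.}\label{fig}
\end{center}
\end{figure}

\begin{proof}
The set $X$ is invariant under conjugation and under rotation through $2\pi/3$,
so we need only consider points $z=x+iy$ in the sector $0\le\arg z\le\pi/3$.
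Note that $X$ contains $w_1$, $w_2$, the halflines
\[
L_1=[1,\infty),\qquad L_2=\{re^{i\pi/3}\colon r\ge2\},
\]
and all points of modulus at least $4.642$, since $4.642^3>100$.

If $30x+19y\ge129.4$, then $|z|\ge129.4/\sqrt{1261}>3.642$, and $z$ is within
distance $1$ of $X$. What is left of the sector lies in a triangle with
vertices $0$, $Q_0\in L_1$ and $Q_4\in L_2$. The points
\[
Q_1=3.68+i,\qquad Q_2=3.11+1.9i,\qquad Q_3=2.54+2.8i
\]
satisfy $30x+19y=129.4$ and so lie on the side $Q_0Q_4$. We also mark
\[
P_1=e^{i\pi/3},\quad P_2=1+i,\quad P_3=1.68+i,\quad P_4=2.25+1.9i.
\]
The path $P_1P_2P_3P_4Q_3$ and the horizontal segments $P_3Q_1$ and $P_4Q_2$
cut the triangle into the four polygons of Figure~\ref{fig}. We check their
vertices in turn.

\begin{itemize}
\item[I.] The polygon $0\,Q_0Q_1P_2P_1$ is within distance $1$ of $L_1$.
Indeed $Q_0\in L_1$, and the other four vertices are at distance exactly $1$
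from $L_1$.

\item[II.] The polygon $P_1P_2P_3P_4Q_3Q_4$ is within distance $1$ of $L_2$.
The squared distances from $P_1$, $P_2$, $P_3$ to the endpoint $1+i\sqrt3$ of
$L_2$ are $1$, $(\sqrt3-1)^2$ and $0.68^2+(\sqrt3-1)^2$. The perpendiculars
from $P_4$ and $Q_3$ have their feet on $L_2$, and their lengths are
$(2.25\sqrt3-1.9)/2$ and $(2.54\sqrt3-2.8)/2$. As $\sqrt3<1.733$, none of these
five numbers exceeds $1$. Lastly, $Q_4\in L_2$.

\item[III.] The polygon $P_3Q_1Q_2P_4$ is within distance $1$ of $w_2$. Its
vertices are $w_2\pm1$ and $w_2\pm0.43+0.9i$, and $0.43^2+0.9^2<1$.

\item[IV.] The polygon $P_4Q_2Q_3$ is within distance $1$ of $w_1$. Its
vertices differ from $w_1$ by $-0.75-0.6i$, $0.11-0.6i$ and $-0.46+0.3i$, each
of modulus less than $1$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $g$ be as in Proposition~\ref{p1}. The function $g(z)/z$ has no zeros in
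$\D$ and so has an analytic cube root $G$. Put $F(z)=zG(z^3)$, so that
$F(z)^3=g(z^3)$. If $F(z_1)=F(z_2)$, then $z_1^3=z_2^3$ because $g$ is
univalent, and then $z_1=z_2$ because $G$ does not vanish. Thus $F$ is
univalent. Since $g$ omits $E$, the function $F$ omits $X$, and by
Proposition~\ref{p2} the inradius $r$ of $F(\D)$ is at most $1$.

The function $f=F/r$ maps $\D$ conformally onto a simply connected domain $D_0$
of inradius exactly $1$. Hence $\U\le1/|f'(0)|$, and
\[
\frac1{|f'(0)|^3}=\frac{r^3}{g'(0)}<\frac{113.1}{400}=0.28275
<0.2827525\ldots=0.65635^3.\qedhere
\]
\end{proof}

\end{document}
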